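\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{qst}[lem]{Question}
\newtheorem{exa}[lem]{Example}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\UInd}{UInd}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\title[Restricting (semi)projective actions]
{A short proof of the restriction theorems
for projective and semiprojective actions}
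\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Phillips, S{\o}rensen, and Thiel proved that a semiprojective action
of a locally compact group on a $C^*$-algebra remains semiprojective
on every closed cocompact subgroup.
They also proved that a projective action remains projective
on a closed subgroup, provided that the subgroup is compact or cocompact,
or that the group has small invariant neighborhoods.

We derive both theorems from one elementary lifting argument,
which uses neither $C_0(X)$-algebras nor the theory of uniform spaces.
In the projective case the argument applies to every closed subgroup
of every locally compact group.
This settles a problem left open by those authors.
\end{abstract}

\maketitle

Semiprojectivity for actions of compact groups on $C^*$-algebras
was defined by Phillips in \cite{Phi}.
Phillips, S{\o}rensen, and Thiel \cite{PST} extended the notion
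to locally compact groups and added its projective counterpart.
Their two main theorems concern the following problem,
which is Question~0.2 of \cite{PST}.

\begin{qst}\label{Q_Res}
For which closed subgroups $H$ of a locally compact group $G$
do (semi)projective actions of $G$ restrict
to (semi)projective actions of~$H$?
\end{qst}

For semiprojectivity, Theorem~3.11 of \cite{PST} shows that it is enough
for $G/H$ to be compact.
For projectivity, Theorem~4.23 of \cite{PST} gives three sufficient
conditions: $H$ is compact, $G/H$ is compact, or $G$ is a [SIN]-group
(the identity has a base of conjugation invariant neighborhoods).
Whether any condition is needed in the projective case is left open
at the beginning of Section~4 of \cite{PST}.
We give a short proof of the first theorem (Theorem~\ref{T_Sj}),
and of the second with the conditions removed (Theorem~\ref{T_Pj}).

We keep the strategy of \cite{PST}, which is a form of Frobenius
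reciprocity: induce a lifting problem from $H$ to $G$, solve it there,
and evaluate at the identity.
The difficulty lies in showing that the induced data
are again a lifting problem.
In \cite{PST} this is done with two different induction functors.
The first is treated as a functor to $C_0(G/H)$-algebras.
Its fibers are computed, and a Stone--Weierstrass theorem is used
to prove that it is exact and commutes with direct limits
(items 3.4--3.8 of \cite{PST}; for exactness see also
Lemma~3.8 of \cite{KW}).
The second is built from uniformly continuous functions.
Its exactness is proved separately in each of the three cases,
with the help of Isbell's equiuniformly continuous partitions of unity
and a covering theorem for $G/H$
(items 4.3, 4.8, 4.11, and~4.18 of \cite{PST}).

We use only the second functor, and make two simplifications.
First, one need not keep track of uniform continuity while constructing
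a lift.
A bounded continuous approximate lift is easy to find, and convolution
over $G$ then makes it uniformly continuous.
Convolution uses left translations, while the equivariance condition
for $H$ involves right translations, so the two do not interfere.
This removes the uniform covers and the case distinction.
Second, one need not consider general direct limits.
Only increasing unions of ideals matter, and these are handled
by functional calculus.

The individual devices are classical.
Averaging over $H$ is the usual way to construct vectors
in an induced representation (Section~6.1 of \cite{Fol}).
It occurs in the proof of Proposition~3.5 of \cite{PST} and,
together with a partition of unity, in the [SIN] case
of Theorem~4.18 of \cite{PST}, which is the closest precedent
for the first two steps of our Proposition~\ref{P_Surj}.
For smoothing by convolution, see Section~20 of \cite{HR}.
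No result of \cite{PST} is used in our proofs.

Section~\ref{S_Def} contains the definitions and the formal part
of the argument.
In Section~\ref{S_Pj} we prove the lifting result
and deduce the projective theorem.
In Section~\ref{S_Sj} we add a lemma on ideals
and deduce the semiprojective theorem.

Throughout, $G$ is a locally compact Hausdorff group
and $H \leqslant G$ is a closed subgroup.
Integrals over $G$ and $H$ are taken with respect to left Haar measures,
and all integrands are continuous with compact support.
A \emph{$G$-algebra} $(G, A, \af)$ is a $C^*$-algebra with a strongly
continuous action of $G$, and a \emph{$G$-morphism} is an equivariant
${}^*$-homomorphism.
Ideals are closed and two sided.
For a function $f$ on $G$ we write $(\ld_t f)(s) = f(t^{-1} s)$,
and $\| f \|$ is the supremum norm.

Besides basic $C^*$-algebra theory we need two standard facts.
The first is that $t \mapsto \ld_t k$ is continuous from $G$ to $L^1(G)$
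for $k \in C_{\mathrm{c}}(G)$.
The second is that the locally compact Hausdorff space $G/H$
is paracompact, so that its open covers admit subordinate locally finite
partitions of unity.
(A compact neighborhood of~$1$ generates an open $\sigma$-compact
subgroup of $G$, whose orbits partition $G/H$
into open $\sigma$-compact sets.)

\section{Equivariant lifting problems and uniform induction}
\label{S_Def}

In this section we fix the definitions, and record how to pass between
$H$-morphisms and $G$-morphisms.
The first definition combines Definitions 1.1 and~1.2 of \cite{PST}.

\begin{dfn}\label{D_Pj}
Let $(G, A, \af)$ be a $G$-algebra.
\begin{enumerate}
\item
The action $\af$ is \emph{projective} if,
for every $G$-algebra $C$ and every invariant ideal $J \subset C$,
each $G$-morphism $A \to C/J$ lifts to a $G$-morphism $A \to C$.
\item
The action $\af$ is \emph{semiprojective} if $A$ is separable,
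$G$ is second countable, and the following holds.
For every $G$-algebra $C$ and all invariant ideals
$J_1 \subset J_2 \subset \cdots \subset C$,
with $J = \overline{\bigcup_n J_n}$,
each $G$-morphism $A \to C/J$ lifts to a $G$-morphism $A \to C/J_n$
for some~$n$.
\end{enumerate}
\end{dfn}

The next construction is the right uniform induction functor
of Definition~4.16 of \cite{PST}.

\begin{dfn}\label{D_UInd}
Let $(H, C, \gm)$ be an $H$-algebra.
A $C$-valued function $f$, defined on a union of cosets $sH$ in $G$,
is \emph{equivariant} if $\gm_h(f(sh)) = f(s)$
for all $s$ in its domain and all $h \in H$.
We let $\UInd(C)$ be the set of bounded continuous equivariant functions
$f \colon G \to C$ for which $t \mapsto \ld_t f$ is norm continuous.
With pointwise operations, the supremum norm, and the action $\ld$,
this is a $G$-algebra.
An $H$-morphism $\pi \colon C \to D$ gives a $G$-morphism
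\[
\pi_* \colon \UInd(C) \to \UInd(D),
\qquad
\pi_*(f) = \pi \circ f.
\]
\end{dfn}

If $J \subset C$ is an invariant ideal
with quotient map $\kp \colon C \to C/J$, then $\UInd(J)$ consists
of the $J$-valued functions in $\UInd(C)$.
Thus $\UInd(J) = \ker(\kp_*)$, and this is a $G$-invariant ideal
in $\UInd(C)$.

The maps in the following lemma are those
of Lemmas 3.9 and~3.10 of \cite{PST}.

\begin{lem}\label{L_Frob}
Let $(H, D, \dt)$ be an $H$-algebra.
\begin{enumerate}
\item\label{L_Frob_Ev}
The map $\ev \colon \UInd(D) \to D$ given by $\ev(f) = f(1)$
is an $H$-morphism.
\item\label{L_Frob_Eta}
Let $(G, A, \af)$ be a $G$-algebra
and let $\ph \colon A \to D$ be an $H$-morphism.
Then $\et(a)(s) = \ph(\af_{s^{-1}}(a))$ defines a $G$-morphism
$\et \colon A \to \UInd(D)$, and $\ev \circ \et = \ph$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L_Frob_Ev}), we have
$(\ld_h f)(1) = f(h^{-1}) = \dt_h(f(1))$ for $h \in H$.

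For~(\ref{L_Frob_Eta}), the function $\et(a)$ is continuous
and bounded by $\| a \|$.
It is equivariant because
$\dt_h(\ph(\af_{h^{-1} s^{-1}}(a))) = \ph(\af_{s^{-1}}(a))$.
Finally $\ld_t(\et(a)) = \et(\af_t(a))$,
which is norm continuous in~$t$.
\end{proof}

\section{Projectivity of restrictions to closed subgroups}
\label{S_Pj}

In this section we show that $\UInd$ preserves surjections,
and deduce that projectivity passes to all closed subgroups.
Since $\UInd$ preserves kernels, the proposition says that it is
always exact, which answers the question in Remark~4.19 of \cite{PST}.

\begin{prp}\label{P_Surj}
Let $(H, C, \gm)$ and $(H, D, \dt)$ be $H$-algebras,
and let $\pi \colon C \to D$ be a surjective $H$-morphism.
Then $\pi_* \colon \UInd(C) \to \UInd(D)$ is surjective.
\end{prp}

\begin{proof}
Let $b \in \UInd(D)$ and let $\ep > 0$.
The range of a ${}^*$-homomorphism is closed, so it suffices to find
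$g \in \UInd(C)$ with $\| \pi \circ g - b \| \leq 2 \ep$.
Set $M = \| b \| + 1$.
Choose a nonnegative $k \in C_{\mathrm{c}}(G)$ with $k(1) > 0$
and $\int_G k(t) \, dt = 1$, whose support is so small that
\begin{equation}\label{Eq_k}
\| \ld_t b - b \| \leq \ep
\qquad \text{whenever } k(t) \neq 0.
\end{equation}

Step~1: We lift locally, by averaging over $H$.
For $x \in G$, choose $c_x \in C$
with $\pi(c_x) = b(x)$ and $\| c_x \| \leq M$.
Set
\[
w_x(s) = \int_H k(s h x^{-1}) \, dh
\qquad \text{and} \qquad
f_x(s) = \frac{1}{w_x(s)} \int_H k(s h x^{-1}) \, \gm_h(c_x) \, dh,
\]
where $f_x$ is defined on $W_x = \{ s \in G \colon w_x(s) > 0 \}$.
The integrands are jointly continuous in $s$ and $h$,
and for $s$ in a compact set $N$ they vanish
for $h$ outside the compact set $H \cap N^{-1} \supp(k) x$.
So $W_x$ is open and $f_x$ is continuous.
By left invariance of Haar measure on $H$, the function $w_x$ is constant
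on the cosets $sH$, and $f_x$ is equivariant.
Since $k(1) > 0$, we have $x \in W_x$.

If $t = s h x^{-1}$ satisfies $k(t) \neq 0$,
then equivariance of $b$ and~\eqref{Eq_k} give
\[
\| \pi(\gm_h(c_x)) - b(s) \|
 = \| \dt_h (b(x) - b(sh)) \|
 = \| (\ld_t b - b)(sh) \|
 \leq \ep.
\]
The element $f_x(s)$ is an average of the elements $\gm_h(c_x)$
over such~$h$.
Hence $\| f_x(s) \| \leq M$ and $\| \pi(f_x(s)) - b(s) \| \leq \ep$
for all $s \in W_x$.

Step~2: We patch the local lifts.
The sets $W_x / H$ form an open cover of $G/H$.
Choose a locally finite partition of unity $(p_x)_{x \in G}$ on $G/H$
with $\supp(p_x) \subset W_x / H$, and set
\[
f(s) = \sum_{x \in G} p_x(sH) f_x(s),
\]
where the term indexed by $x$ is zero for $s \notin W_x$.
Then $f \colon G \to C$ is continuous and equivariant.
By convexity, $\| f \| \leq M$ and $\| \pi \circ f - b \| \leq \ep$.

Step~3: We smooth, by averaging over $G$.
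For $s \in G$ set
\[
g(s) = \int_G k(t) f(t^{-1} s) \, dt.
\]
Then $\| g \| \leq M$, and $g$ is equivariant because every $\ld_t f$ is.
Left invariance of Haar measure on $G$ gives
$(\ld_r g)(s) = \int_G (\ld_r k)(t) f(t^{-1} s) \, dt$, so
\[
\| \ld_r g - \ld_{r'} g \| \leq M \| \ld_r k - \ld_{r'} k \|_{L^1(G)}
\]
for $r, r' \in G$.
Thus $r \mapsto \ld_r g$ is norm continuous.
In particular, $g(s) = (\ld_{s^{-1}} g)(1)$ is continuous in $s$,
and $g \in \UInd(C)$.
Finally, by Step~2 and~\eqref{Eq_k}, for every $s \in G$ we have
\[
\| \pi(g(s)) - b(s) \|
 \leq \int_G k(t)
   \big( \| \pi \circ f - b \| + \| \ld_t b - b \| \big) \, dt
 \leq 2 \ep.
\qedhere
\]
\end{proof}

\begin{thm}\label{T_Pj}
Let $\af$ be a projective action of a locally compact group $G$
on a $C^*$-algebra~$A$.
Then $\af|_H$ is projective for every closed subgroup $H \leqslant G$.
\end{thm}

\begin{proof}
Take an $H$-algebra $C$, an invariant ideal $J$
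with quotient map $\kp \colon C \to C/J$,
and an $H$-morphism $\ph \colon A \to C/J$.
Let $\et \colon A \to \UInd(C/J)$ be the $G$-morphism
of Lemma~\ref{L_Frob}.
By Proposition~\ref{P_Surj}, $\kp_*$ is surjective,
so projectivity of $\af$ gives a $G$-morphism
$\te \colon A \to \UInd(C)$ with $\kp_* \circ \te = \et$.
The $H$-morphism $\ev \circ \te \colon A \to C$ lifts $\ph$, since
$\kp(\te(a)(1)) = \et(a)(1) = \ph(a)$ for $a \in A$.
\end{proof}

Taking $H = \{ 1 \}$, we recover Corollary~4.24 of \cite{PST}.

\begin{cor}
A $C^*$-algebra which admits a projective action
of a locally compact group is projective.
\end{cor}

The following variant of the free Bernoulli shifts
in Section~2 of \cite{PST} shows that the new cases
of Theorem~\ref{T_Pj} are not vacuous.

\begin{exa}
Let $K \leqslant G$ be a compact open subgroup.
Let $P$ be the universal $C^*$-algebra on selfadjoint contractions $z_y$
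for $y \in G/K$, and set $\af_s(z_y) = z_{sy}$.
The generators have open stabilizers, so $\af$ is continuous.
A $G$-morphism from $P$ amounts to a $K$-fixed selfadjoint contraction
in the target, namely the image of~$z_K$.
Such an element of a quotient lifts to a selfadjoint contraction,
which we can average over~$K$.
So $\af$ is projective.

Now let $G = \Q_p \rtimes \Z$, with the generator of $\Z$ acting
by multiplication by the prime $p$.
Let $K$ be the $p$-adic integers and let $H = \Z$.
Neither $H$ nor $G/H$ is compact.
Also $G$ is not a [SIN]-group, because the conjugates
of a nonzero element of $\Q_p$ accumulate at the identity.
\end{exa}

\section{Semiprojectivity of restrictions to cocompact subgroups}
\label{S_Sj}

In this section we treat the semiprojective case
of Question~\ref{Q_Res}.
Compactness of $G/H$ enters only through the following lemma.

\begin{lem}\label{L_Ideals}
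Assume that $G/H$ is compact.
Let $J_1 \subset J_2 \subset \cdots$ be invariant ideals
in an $H$-algebra $C$, and set $J = \overline{\bigcup_n J_n}$.
Then $\UInd(J) = \overline{\bigcup_n \UInd(J_n)}$.
\end{lem}

\begin{proof}
It suffices to approximate a positive element $f \in \UInd(J)$
by elements of $\bigcup_n \UInd(J_n)$.
Let $\ep > 0$.
The open sets
\[
V_n = \big\{ s \in G \colon \| f(s) + J_n \|_{C/J_n} < \ep \big\}
\]
increase and cover~$G$.
They are unions of cosets $sH$,
since $f$ is equivariant and $J_n$ is invariant.
By compactness of $G/H$, there is $n$ with $V_n = G$.
Then $(f(s) - \ep)_+ \in J_n$ for every $s \in G$.
So the element $(f - \ep)_+$ of the $C^*$-algebra $\UInd(J)$
lies in $\UInd(J_n)$, and its distance from $f$ is at most~$\ep$.
\end{proof}

\begin{thm}\label{T_Sj}
Let $\af$ be a semiprojective action of a locally compact group $G$
on a $C^*$-algebra~$A$.
Then $\af|_H$ is semiprojective for every closed subgroup $H \leqslant G$
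such that $G/H$ is compact.
\end{thm}

\begin{proof}
Second countability passes from $G$ to $H$.
Let $C$, $J_n$, and $J$ be as in Lemma~\ref{L_Ideals},
let $\kp \colon C \to C/J$ be the quotient map,
and let $\ph \colon A \to C/J$ be an $H$-morphism.
By Proposition~\ref{P_Surj}, $\kp_*$ identifies
$\UInd(C) / \UInd(J)$ with $\UInd(C/J)$.
By Lemma~\ref{L_Ideals} and semiprojectivity of $\af$,
the $G$-morphism $\et \colon A \to \UInd(C/J)$ of Lemma~\ref{L_Frob}
therefore lifts, for some $n$, to a $G$-morphism
\[
\te \colon A \to \UInd(C) / \UInd(J_n).
\]
Evaluation at $1$ maps $\UInd(J_n)$ into $J_n$, so it induces
an $H$-morphism
\[
e \colon \UInd(C) / \UInd(J_n) \to C/J_n.
\]
Set $\ps = e \circ \te$.
If $a \in A$ and $f \in \UInd(C)$ represents $\te(a)$,
then $\ps(a) = f(1) + J_n$ and $\kp(f(1)) = \et(a)(1) = \ph(a)$.
So $\ps$ is an $H$-morphism which lifts~$\ph$.
\end{proof}

Taking $H = \{ 1 \}$, we recover Corollary~3.12 of \cite{PST}.

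\begin{cor}
A $C^*$-algebra which admits a semiprojective action
of a compact group is semiprojective.
\end{cor}

Cocompactness cannot be omitted from Theorem~\ref{T_Sj}.
Example~3.13 of \cite{PST} is a counterexample
with $G = \Z$ and $H$ trivial.

\begin{rmk}
Theorems \ref{T_Pj} and~\ref{T_Sj} also hold in the unital category,
in which all algebras and morphisms in Definition~\ref{D_Pj} are required
to be unital.
The proofs are the same: if $C$ and $\ph$ are unital,
then the constant function $1$ is a unit for $\UInd(C)$,
and the maps $\kp_*$, $\et$, and $\ev$ are unital.
\end{rmk}

\begin{thebibliography}{PST15}

\bibitem[Fol95]{Fol}
G.~B. Folland,
\emph{A Course in Abstract Harmonic Analysis},
Studies in Advanced Mathematics, CRC Press, Boca Raton, 1995.

\bibitem[HR79]{HR}
E.~Hewitt and K.~A. Ross,
\emph{Abstract Harmonic Analysis, Vol.~1}, 2nd ed.,
Grundlehren der mathematischen Wissenschaften 115,
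Springer-Verlag, Berlin, 1979.

\bibitem[KW99]{KW}
E.~Kirchberg and S.~Wassermann,
\emph{Permanence properties of $C^*$-exact groups},
Doc.\ Math.\ \textbf{4} (1999), 513--558.

\bibitem[Phi12]{Phi}
N.~C. Phillips,
\emph{Equivariant semiprojectivity},
preprint, arXiv:1112.4584.

\bibitem[PST15]{PST}
N.~C. Phillips, A.~P.~W. S{\o}rensen, and H.~Thiel,
\emph{Semiprojectivity with and without a group action},
J.~Funct.\ Anal.\ \textbf{268} (2015), 929--973.
Statement numbers refer to the March 2014 version, arXiv:1403.3440.

\end{thebibliography}

\end{document}
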